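\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Outage in Biased Heterogeneous Cellular Networks: An Elementary Downlink SINR Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the outage probability formula of Jo, Sang, Xia, and Andrews for a $K$-tier Poisson cellular network with biased cell association. The formula is obtained in full: for every SINR threshold, with thermal noise, and with a separate density, transmit power, path loss exponent, and bias in each tier. We show that Rayleigh fading can be traded for a random increase in the bias of each base station, \emph{the serving one included}. Coverage then becomes a question of cell association, which is settled by the probability that a Poisson count is zero. The proof needs no probability generating functional, no Campbell--Mecke formula, and no conditional law for the interferers. The association probability, the serving distance distribution, and the average ergodic rate come from the same calculation.
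\end{abstract}

\section{Introduction}\label{sec:intro}
A heterogeneous cellular network (HCN) has several \emph{tiers} of base stations (BSs), such as macrocells, picocells, and femtocells. To move traffic onto the small cells, each tier is given a bias, and a user joins the BS whose average received power is largest after biasing. The basic result for such networks is the distribution of the downlink signal-to-interference-plus-noise ratio (SINR) found by Jo, Sang, Xia, and Andrews \cite[Theorem 1]{Jo}, who model each tier as a Poisson point process (PPP). Their outage formula looks just like their formula for the probability of joining a given tier, with larger constants in the exponent. The goal of this paper is to turn that resemblance into a proof.

\subsection{Motivation and Related Work}
The derivation in \cite{Jo} extends the single-tier analysis of \cite{ABG}. It computes the association probability, and then the density of the serving distance. Given that distance, it treats the interferers of each tier as a PPP outside a disc, and finds the Laplace transform of their total power from the probability generating functional (PGFL). The tutorials \cite{Primer,MiyShi} teach this method, and later work extends the result to closed access and other fading laws \cite{Mad} and to the meta distribution \cite{WHT}, still through Laplace transforms or the PGFL.

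Two shortcuts are known. Without noise and with a single path loss exponent, the serving distance can be absorbed into the relative distance process \cite{GanHae}, whose PGFL is in turn computed from that of the PPP. In general, one can sum over all candidate serving BSs and apply the Campbell--Mecke formula, as is done for multi-antenna HCNs in \cite{Gupta}; its combination with the PGFL is the sum-product functional of \cite{Saha}. This is the shortest earlier route that we know. After averaging over the fading, it uses the Campbell--Mecke formula to remove the serving BS, the PGFL to average over the other BSs, and an integral over the exterior of a disc for each tier.

Cell association by itself is much easier, because it involves a maximum over BSs and not a sum. Only void probabilities are needed, even when the BSs carry independent random weights \cite{LiuWang}, and the weights enter through one fractional moment. The latter fact is the propagation invariance of \cite[Lemma 1]{BlaKee}, and our computation of a mean count in Appendix~\ref{sec:PFLem1} is the one given there. Void probabilities are also the basis of the dominant interferer method \cite{WebAnd}, but there they give only a bound on outage.

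\subsection{Contributions}
The formulas below are those of \cite{Jo}; the contribution is their proof.

First, we solve a cell association problem in which the bias of each BS may be raised at random (Lemma~\ref{lem:assoc}). The solution compares the nearest point of one PPP with an \emph{independent} PPP, so it takes one void probability and the area of a disc.

Next, we show that the outage probability is exactly an instance of that problem (Theorem~\ref{thm:outage}). We start from the well-known product formula for Rayleigh fading \cite{KanBoy,MiyShi} and read each factor as the probability of an independent event, which is the classical link between products over a point process and thinning \cite{LasPen}. The step that we have not seen elsewhere is to \emph{complete the product} with a factor for the serving BS. This factor is the constant $1/(1+\tau)$, where $\tau$ is the SINR threshold. Once it is inserted, every BS is tested by the same rule and no point has to be removed from the process. Thus the single void probability of Lemma~\ref{lem:assoc} replaces the Campbell--Mecke formula, the PGFL, and the interference integral together.

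Finally, we recover the interference-limited outage and the average ergodic rate as immediate consequences.

\section{Downlink System Model}\label{sec:model}
We use the model of \cite{Jo}. The BSs of tier $j\in\{1,\dots,K\}$ form a homogeneous PPP $\Phi_j$ on $\mathbb{R}^2$ with intensity $\lambda_j>0$. The tiers are independent, and $\Phi$ denotes the collection of all of them. Tier $j$ has transmit power $P_j>0$, bias $B_j>0$, and path loss exponent $\alpha_j>2$. The typical user is at the origin. Distances are measured in units of the reference distance, at which the path loss is $L_0$. The average power received from a BS $y\in\Phi_j$ is therefore $L_0S_y$, where
\begin{equation*}
S_y=P_j|y|^{-\alpha_j}.
\end{equation*}
The fading powers $h_y$ are i.i.d.\ exponential with unit mean and independent of $\Phi$. The noise power is a constant $W\ge0$.

Only one property of the PPP is used, the marking theorem \cite[Ch.~5]{Kingman}, \cite[Ch.~5]{LasPen}.
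\begin{itemize}
\item[(M)] Give the BSs i.i.d.\ marks $U_y$, distributed as $U$ and independent of $\Phi$. The number of tier-$j$ BSs with $(y,U_y)$ in a measurable set $D$ is Poisson with mean $\lambda_j\mathbb{E}[\mathrm{area}\{y:(y,U)\in D\}]$. Counts for different tiers or disjoint sets are independent.
\end{itemize}
No transform is needed for (M). In a unit square the marked BSs are a Poisson number of i.i.d.\ samples. Sorting these into classes gives independent Poisson counts by the multinomial formula, and one then adds over the squares of a tiling.

\subsection{Flexible Cell Association}
Fix a tier $k$. As in \cite{Jo}, write
\begin{equation*}
\widehat{P}_j=\frac{P_j}{P_k},\qquad \widehat{B}_j=\frac{B_j}{B_k},\qquad \widehat{\alpha}_j=\frac{\alpha_j}{\alpha_k},
\end{equation*}
and let $b_y=\widehat{B}_j$ for $y\in\Phi_j$. The serving BS $y_0$ is the one that maximizes $b_yS_y$. It exists and is unique almost surely, since each tier has a unique nearest BS and the $K$ nearest distances are independent and continuously distributed. Let $n$ be its tier, $X=|y_0|$ its distance, and $S_0=S_{y_0}$. The association probability of tier $k$ is $\mathcal{A}_k=\mathbb{P}[n=k]$.

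\subsection{Association with Randomly Raised Biases}
Give the BSs marks $U_y\ge0$ as in (M), and consider the event
\begin{equation}\label{eq:event}
\mathcal{E}_k=\{\,n=k,\ \text{and } U_yS_y\le S_0 \text{ for every BS } y, \text{ including } y_0\,\}.
\end{equation}
If every bias $b_y$ were raised to $\max(b_y,U_y)$, this would be the event that the user joins a tier-$k$ BS whose own bias was left unchanged. The following lemma contains all the geometry that we need.

\begin{lemma}\label{lem:assoc}
Suppose that $p=\mathbb{P}[U\le1]>0$ and that $m_j=\mathbb{E}[\max(\widehat{B}_j,U)^{2/\alpha_j}]$ is finite for every $j$. Then for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:lemma}
\mathbb{E}[\varphi(X)\mathbf{1}_{\mathcal{E}_k}]=2\pi p\lambda_k\int_0^\infty\varphi(x)\,x\,e^{-\Lambda(x)}\,\mathrm{d}x,
\qquad
\Lambda(x)=\pi\sum_{j=1}^K\lambda_j\widehat{P}_j^{2/\alpha_j}m_j\,x^{2/\widehat{\alpha}_j}.
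\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{sec:PFLem1}.
\end{proof}

When $U=0$ we have $\mathcal{E}_k=\{n=k\}$ and $p=1$. Taking $\varphi=1$ then gives
\begin{equation}\label{eq:Ak}
\mathcal{A}_k=2\pi\lambda_k\int_0^\infty x\exp\Big\{-\pi\sum_{j=1}^K\lambda_j(\widehat{P}_j\widehat{B}_j)^{2/\alpha_j}x^{2/\widehat{\alpha}_j}\Big\}\,\mathrm{d}x,
\end{equation}
and a general $\varphi$ gives the density of the serving distance. These are Lemmas 1 and 3 of \cite{Jo}. Neither is a prerequisite for what follows.

\section{Outage Probability}
The SINR of the typical user is
\begin{equation}\label{eq:SINR}
\mathtt{SINR}=\frac{h_{y_0}S_0}{\sum_{y\ne y_0}h_yS_y+W/L_0}.
\end{equation}
For a threshold $\tau>0$, the outage probability of tier $k$ is $\mathcal{O}_k=\mathbb{P}[\mathtt{SINR}\le\tau\mid n=k]$, and that of the network is $\mathcal{O}=\sum_k\mathcal{A}_k\mathcal{O}_k$. Let $\mathtt{SNR}(x)=P_kL_0x^{-\alpha_k}/W$, with $1/\mathtt{SNR}(x)=0$ if $W=0$.

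\subsection{General Case and Main Result}
We can now state the main theorem of \cite{Jo}.

\begin{theorem}\label{thm:outage}
For every $\tau>0$ and every tier $k$,
\begin{equation}\label{eq:Ok}
\mathcal{O}_k=1-\frac{2\pi\lambda_k}{\mathcal{A}_k}\int_0^\infty x\exp\Big\{-\frac{\tau}{\mathtt{SNR}(x)}-\pi\sum_{j=1}^KC_jx^{2/\widehat{\alpha}_j}\Big\}\,\mathrm{d}x,
\end{equation}
where $C_j=\lambda_j\widehat{P}_j^{2/\alpha_j}\big[\widehat{B}_j^{2/\alpha_j}+\mathcal{Z}(\tau,\alpha_j,\widehat{B}_j)\big]$ and, with ${}_2F_1$ the Gauss hypergeometric function,
\begin{equation*}
\mathcal{Z}(\tau,\alpha,B)=\frac{2\tau B^{2/\alpha-1}}{\alpha-2}\;{}_2F_1\!\left[1,1-\tfrac2\alpha;2-\tfrac2\alpha;-\tfrac{\tau}{B}\right].
\end{equation*}
Consequently,
\begin{equation}\label{eq:O}
\mathcal{O}=1-\sum_{k=1}^K2\pi\lambda_k\int_0^\infty x\exp\Big\{-\frac{\tau}{\mathtt{SNR}(x)}-\pi\sum_{j=1}^KC_jx^{2/\widehat{\alpha}_j}\Big\}\,\mathrm{d}x,
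\end{equation}
where $\mathtt{SNR}$, $C_j$, and $\widehat{\alpha}_j$ in the $k$th term are taken relative to tier $k$.
\end{theorem}
\begin{proof}See Appendix~\ref{sec:PFThm1}.
\end{proof}

The proof explains the constants $C_j$. The mark $U$ is distributed as $\tau$ times a ratio of two independent fading powers, and the bracket in $C_j$ is the moment $\mathbb{E}[\max(\widehat{B}_j,U)^{2/\alpha_j}]$. The two terms of the bracket are usually obtained separately, one from the association rule and one from the interference. Here they are parts of a single mean area.

\subsection{Special Case: Interference-Limited Network}
With no noise and a common path loss exponent, the coverage probability is a ratio of densities, as in Corollaries 1 and 2 of \cite{Jo}.

\begin{corollary}
If $W=0$ and $\alpha_j=\alpha$ for all $j$, then
\begin{equation}\label{eq:ratio}
\mathcal{O}_k=1-\frac{\sum_{j=1}^K\lambda_j(\widehat{P}_j\widehat{B}_j)^{2/\alpha}}{\sum_{j=1}^KC_j}.
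\end{equation}
If all biases are also equal, then $\mathcal{O}=\mathcal{O}_k=1-1/(1+\mathcal{Z}(\tau,\alpha,1))$.
\end{corollary}
\begin{proof}
Apply $2\pi\int_0^\infty xe^{-\pi cx^2}\mathrm{d}x=1/c$ to (\ref{eq:Ak}) and (\ref{eq:Ok}). With equal biases, the factor $1+\mathcal{Z}(\tau,\alpha,1)$ is common to all $C_j$, and the remaining sums cancel.
\end{proof}

In the unbiased case the random biases multiply the effective density of every tier by the same number. This is why the outage does not depend on the densities, the powers, or the number of tiers.

\section{Spectral Efficiency}
The average ergodic rate of tier $k$ is $\mathcal{R}_k=\mathbb{E}[\ln(1+\mathtt{SINR})\mid n=k]$, and that of the network is $\mathcal{R}=\sum_k\mathcal{A}_k\mathcal{R}_k$. Theorem 2 of \cite{Jo} needs no further geometry.

\begin{corollary}
Let $C_j(t)$ be the value of $C_j$ at $\tau=e^t-1$. Then
\begin{equation*}
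\mathcal{R}_k=\frac{2\pi\lambda_k}{\mathcal{A}_k}\int_0^\infty\!\!\int_0^\infty x\exp\Big\{-\frac{e^t-1}{\mathtt{SNR}(x)}-\pi\sum_{j=1}^KC_j(t)\,x^{2/\widehat{\alpha}_j}\Big\}\,\mathrm{d}x\,\mathrm{d}t.
\end{equation*}
\end{corollary}
\begin{proof}
Insert (\ref{eq:Ok}) into $\mathcal{R}_k=\int_0^\infty\mathbb{P}[\mathtt{SINR}>e^t-1\mid n=k]\,\mathrm{d}t$.
\end{proof}

\section{Conclusions}
This paper derived the SINR distribution of a biased Poisson HCN from a single void probability. Under Rayleigh fading, the coverage probability is, apart from a noise factor and the constant $1+\tau$, an association probability in a network with randomly raised biases. Giving the serving BS a mark like every other BS is what removes the need for Palm theory and for a conditional description of the interference.

\appendix[]
\subsection{Proof of Lemma 1}\label{sec:PFLem1}
Define the \emph{score} of a BS $y$ as $\max(b_y,U_y)S_y$. Call $y$ \emph{plain} if it belongs to tier $k$ and $U_y\le1$; its score is then $S_y=P_k|y|^{-\alpha_k}$. By (M), the plain BSs form a PPP of intensity $p\lambda_k$ that is independent of the non-plain BSs and their marks. Let $z$ be the nearest plain BS. Since $\mathbb{P}[|z|>x]=e^{-\pi p\lambda_kx^2}$, the density of $|z|$ is $2\pi p\lambda_kx\,e^{-\pi p\lambda_kx^2}$.

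Almost surely, $\mathcal{E}_k$ occurs if and only if no score exceeds $S_z$, and in that case $y_0=z$. Indeed, on $\mathcal{E}_k$ the BS $y_0$ is plain (take $y=y_0$ in (\ref{eq:event})) and no score exceeds $S_0$, so $y_0=z$. Conversely, if no score exceeds $S_z=b_zS_z$, then $z$ maximizes $b_yS_y$, so $z=y_0$, and $U_yS_y\le S_0$ for all $y$.

A tier-$j$ BS with mark $u$ has a score above $P_kx^{-\alpha_k}$ exactly when $|y|^{\alpha_j}<\widehat{P}_j\max(\widehat{B}_j,u)\,x^{\alpha_k}$. This is a disc of area $\pi\big(\widehat{P}_j\max(\widehat{B}_j,u)\big)^{2/\alpha_j}x^{2/\widehat{\alpha}_j}$. By (M), the mean number of BSs with a score above $P_kx^{-\alpha_k}$ is therefore $\Lambda(x)$. The plain ones account for $\pi p\lambda_kx^2$, so the number of non-plain ones is Poisson with mean $\Lambda(x)-\pi p\lambda_kx^2$. No plain BS outscores $z$, and the others are independent of $z$. Hence
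\begin{equation*}
\mathbb{E}[\varphi(X)\mathbf{1}_{\mathcal{E}_k}]
=\int_0^\infty\varphi(x)\;2\pi p\lambda_kx\,e^{-\pi p\lambda_kx^2}\;e^{-(\Lambda(x)-\pi p\lambda_kx^2)}\,\mathrm{d}x,
\end{equation*}
which is (\ref{eq:lemma}). \qed

\subsection{Proof of Theorem 1}\label{sec:PFThm1}
Choose the marks with $\mathbb{P}[U>u]=\tau/(\tau+u)$ for $u\ge0$, so that $p=1/(1+\tau)$. Let $\varphi(x)=e^{-\tau/\mathtt{SNR}(x)}$. On the event $n=k$,
\begin{align}\label{eq:product}
\mathbb{P}[\mathtt{SINR}>\tau\mid\Phi]
&\overset{(a)}{=}\varphi(X)\prod_{y\ne y_0}\frac{1}{1+\tau S_y/S_0}
\overset{(b)}{=}\frac{\varphi(X)}{p}\prod_{\text{all }y}\frac{1}{1+\tau S_y/S_0}
\overset{(c)}{=}\frac{\varphi(X)}{p}\,\mathbb{P}[\mathcal{E}_k\mid\Phi].
\end{align}
Here $(a)$ follows from (\ref{eq:SINR}), $\mathbb{P}[h_{y_0}>s]=e^{-s}$, and $\mathbb{E}[e^{-sh_y}]=1/(1+s)$. Step $(b)$ inserts the factor for $y=y_0$, which equals $p$. Step $(c)$ holds because the factor for $y$ is $\mathbb{P}[U_y\le S_0/S_y\mid\Phi]$ and the marks are independent. The infinite products are decreasing limits of finite ones, so $(a)$ and $(c)$ pass to the limit by bounded convergence.

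It remains to evaluate $m_j$. Write $\delta=2/\alpha_j\in(0,1)$ and $B=\widehat{B}_j$. Integrating the tail of $U$ and substituting $u=B/t$,
\begin{equation}\label{eq:moment}
m_j-B^\delta=\int_B^\infty\delta u^{\delta-1}\frac{\tau}{\tau+u}\,\mathrm{d}u
=\delta\tau B^{\delta-1}\int_0^1\frac{t^{-\delta}\,\mathrm{d}t}{1+\tau t/B}
=\mathcal{Z}(\tau,\alpha_j,B)<\infty.
\end{equation}
The last equality uses $\delta/(1-\delta)=2/(\alpha_j-2)$ and Euler's integral \cite[15.3.1]{AS}, which reads ${}_2F_1[1,1-\delta;2-\delta;-w]=(1-\delta)\int_0^1t^{-\delta}(1+wt)^{-1}\mathrm{d}t$ for $w\ge0$. Thus $\Lambda(x)=\pi\sum_jC_jx^{2/\widehat{\alpha}_j}$. Averaging (\ref{eq:product}) over the event $n=k$ and applying Lemma~\ref{lem:assoc}, the factor $p$ cancels:
\begin{equation*}
\mathbb{P}[\mathtt{SINR}>\tau,\ n=k]=\frac1p\,\mathbb{E}[\varphi(X)\mathbf{1}_{\mathcal{E}_k}]
=2\pi\lambda_k\int_0^\infty x\,e^{-\tau/\mathtt{SNR}(x)-\Lambda(x)}\,\mathrm{d}x.
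\end{equation*}
Dividing by $\mathcal{A}_k$ gives (\ref{eq:Ok}), and summing over $k$ gives (\ref{eq:O}). \qed

\end{document}
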